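\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title{\bf Structure of gauge algebras in $N=2$ supersymmetry\\ and supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which non-compact gauge algebras are compatible with positive
kinetic terms in four-dimensional $N=2$ theories with arbitrary prepotential. In
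rigid supersymmetry, a simple factor can be gauged if and only if it is compact
or of Hermitian type. The same list governs the Levi factors of every gauged
supergravity with a fully supersymmetric vacuum. Each Hermitian algebra,
including $\mf e_{6(-14)}$ and $\mf e_{7(-25)}$, is the gauge algebra of an
explicit unified supergravity, in which all the vectors form one adjoint
representation. Finally, for gaugings without Chern--Simons terms, we give the
complete list, modulo centre, of the gauge algebras that allow such a vacuum,
whether or not they are semisimple.
\end{abstract}

\tableofcontents

\section{Introduction}

The review \cite{VP} arranges supersymmetric field theories in a table by
dimension and number of supercharges. It leaves open which gaugings belong to
each entry. On non-compact gauge groups it makes two statements: positivity of
the kinetic terms excludes them in rigid supersymmetry, and it leaves only a
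restricted list, which is not given, in supergravity.

With more than 8 supercharges the scalar manifold is a prescribed symmetric
space, and one has to look for subgroups of its isometry group. For $N=2$ in four
dimensions the question is of another kind, because the geometry depends on an
arbitrary holomorphic function. This is the entry that we treat.

The first non-compact $N=2$ supergravity had gauge group SO(2,1) \cite{dWLPV}, a
group that was later used to obtain stable de Sitter vacua \cite{FTVP}. The
groups SU$(n,1)$ are gauged in five dimensions \cite{GZ}, and hence in four with
one more vector. G\"unaydin, McReynolds and Zagermann \cite{GMZ} studied
\emph{unified} theories, in which all the vectors, including the graviphoton,
form the adjoint of a simple group. They found SO(2,1), SO(3,2) and SO(6,2) among
the reductions of known five-dimensional theories, and left general prepotentials
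open. On the rigid side, positive field-dependent kinetic terms for non-compact
groups go back to \cite{JL,HKLR}, and an $N=1$ model with gauge group SU(1,1) is
given in \cite{IKY}. We know of no classification for general $N=2$
prepotentials.

All the groups just mentioned are of \emph{Hermitian type}: their maximal compact
subgroup has a U(1) factor. We will show that this is the general rule, and that
every group of Hermitian type occurs. It occurs even in rigid $N=2$
supersymmetry, so the first statement of \cite{VP} has to be corrected. In
supergravity we assume that there is a vacuum with all 8 supersymmetries, and we
then classify the non-semisimple gauge algebras as well, provided that there are
no Chern--Simons terms.

Section~\ref{ss:ingr} collects what we need from special geometry, and
section~\ref{ss:guide} proves a criterion for Hermitian type. The results are
stated in section~\ref{ss:map}. Their proof takes 4 steps. We first derive the
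consequences of positivity and of a vacuum (section~\ref{ss:vac}), and use them
to restrict the simple factors (section~\ref{ss:simple}). We then construct the
prepotentials (section~\ref{ss:prep}) and treat the radical
(section~\ref{ss:rad}). Section~\ref{ss:final} says what remains open.

\section{The ingredients: symplectic sections and gaugings}\label{ss:ingr}

We use the standard couplings of $N=2$ vector multiplets \cite{dWLVP,Andr,CRTVP}.
Hypermultiplets and Fayet--Iliopoulos terms may be present. A gauging with
magnetic charges can be rotated to an electric frame \cite{dWST,dWvZ}, and we
assume that this has been done.

The \emph{gauge algebra} $\mf g$ is the real Lie algebra spanned by all the
vectors $A_\mu^I$. A vector that gauges nothing counts as a central element. The
field strengths and their duals span a symplectic space $V=\mf g\oplus\mf g^*$,
on which $\xi\in\mf g$ acts by a symplectic matrix:
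\begin{equation}
 \omega\big((\eta,\lambda),(\eta',\lambda')\big)=\lambda'(\eta)-\lambda(\eta')\,,
 \qquad
 \xi\mapsto\begin{pmatrix}\ad\xi&0\\ C_\xi&-(\ad\xi)^T\end{pmatrix}.
 \label{block}
\end{equation}
The form $\omega(\xi v,w)$ is thus symmetric in $v$ and $w$, and the projection
$\pi:V\to\mf g$ is equivariant. A non-zero $C$ requires Chern--Simons terms in
the action. We say that a gauging has \emph{no Chern--Simons terms} if $C=0$ for
some choice of the Lagrangian complement to $\ker\pi$. In all cases one has the
constraint $C_{(I,JK)}=0$, which is equivalent to
\begin{equation}
 \omega(\pi(u)v,w)+\omega(\pi(v)w,u)+\omega(\pi(w)u,v)=0\,,\qquad u,v,w\in V\,.
 \label{lin}
\end{equation}

The scalars determine a section $x=(X,Y)=(X^I,F_I)$, which sweeps out a complex
Lagrangian submanifold $L$ of $V_\CC$. If there is a prepotential, $L$ is the
graph of $\rmd F$. We write $T=T_xL$ and introduce the Hermitian form
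\begin{equation}
 \langle v,w\rangle=\tfrac{\rmi}{2}\,\omega(v,\bar w)\,,\qquad
 \langle v,v\rangle=\Im\lambda(\bar\eta)\quad\mbox{for }v=(\eta,\lambda)\,.
\end{equation}
On the tangent space to the graph of $\rmd F$ this form is $\Im F_{IJ}$. The
kinetic terms are positive at $x$ precisely under the following conditions.
\begin{itemize}
\item In \emph{rigid supersymmetry}, $\langle\,,\rangle$ is positive definite on
$T$.
\item In \emph{supergravity}, where $L$ is a cone, $\langle x,x\rangle<0$ and
$\langle\,,\rangle$ is positive definite on the orthogonal complement of $x$ in
$T$.
\end{itemize}
A theory is always considered on an open set where these conditions hold.

In supergravity $L$ is invariant under $\mf g$, so that $\xi x\in T$. We do not
assume that a prepotential exists in the electric frame. In rigid supersymmetry,
a gauge transformation may change $F$ by a polynomial of degree at most two with
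real quadratic part. There we only need the action of a simple ideal
$\mf s\subset\mf g$. These polynomials form a 1-cocycle of $\mf s$, which is
trivial by Whitehead's lemma. We can therefore make $F$ invariant under $\mf s$
without changing $\Im F_{IJ}$, and then $L$ is invariant as well.

The central object will be the quadratic form
\begin{equation}
 H(\xi)=\langle\xi x,\xi x\rangle\,,\qquad \xi\in\mf g\,.
\end{equation}
Let $\mf l\subset\mf g$ be a subalgebra that acts completely reducibly on $V$.
Then $\ker\pi$ has an $\mf l$-invariant complement. The restriction of $\omega$
to it is an equivariant map $\mf g\to\mf g^*$, and correcting the complement by
half of this map makes it Lagrangian. In this frame $C_\xi=0$ for $\xi\in\mf l$,
so that
\begin{equation}
 H(\xi)=-\Im Y\big([\xi,[\xi,\bar X]]\big)\,,\qquad \xi\in\mf l\,.
 \label{Hformula}
\end{equation}
Without Chern--Simons terms, (\ref{Hformula}) holds for all $\xi\in\mf g$.

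Finally, an \emph{$N=2$ vacuum} of supergravity is a Minkowski or anti-de Sitter
solution that preserves all 8 supersymmetries. The part of the gaugino variation
proportional to $\varepsilon^{AB}$ must then vanish, whatever the hypermultiplets
do. This gives $\bar X^Ik_I^i=0$, where $k_I^i$ are the Killing vectors on the
special K\"ahler manifold \cite{Andr,HLV}. In our notation,
\begin{equation}
 \bar X\,x\in\CC\,x\,.
 \label{vac}
\end{equation}
Without hypermultiplets and Fayet--Iliopoulos terms, the potential is the squared
norm of $\bar X^Ik_I^i$, and (\ref{vac}) is also sufficient for an $N=2$
Minkowski vacuum. In particular, if $F$ is gauge invariant, every point of the
positivity domain with real $X$ is such a vacuum, as then $\bar Xx=Xx=0$. The
same holds in rigid supersymmetry.

\section{The guide: real forms of Hermitian type}\label{ss:guide}

Let $\mf s=\mf k\oplus\mf p$ be a non-compact simple real Lie algebra, with
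Cartan involution $\theta$ and Killing form $\kappa$. It is \emph{Hermitian} if
$\mf k$ has a non-zero centre. The centre is then spanned by an element $z$ with
$(\ad z)^2=-1$ on $\mf p$. Otherwise $\mf k$ is semisimple.

Let $\gamma$ be a restricted root of maximal length, $\mf s_\gamma$ its root
space, and $m=\dim\mf s_\gamma$. We take one fact from the tables of real forms
\cite[Chapter X]{Helgason}: if $m=1$ and the restricted root system is of type
$C_r$ or $BC_r$ with $r\geq1$, then $\mf s$ is Hermitian.

The next lemma is in the spirit of Vinberg's theorem that only the Hermitian
algebras contain invariant convex cones \cite{Vinberg}, which we will not use.

\begin{lemma}\label{key}
Let $X,Y\in\mf s_\CC$ and $Q(\xi)=\Im\kappa([\xi,Y],[\xi,\bar X])$. If $Q(e)>0$
for every non-zero nilpotent $e\in\mf s$, then $\mf s$ is Hermitian.
\end{lemma}

\begin{proof}
Put $(u,v)=-\kappa(u,\theta v)$, extended complex bilinearly. For
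$e\in\mf s_\gamma$ one has $[e,\theta e]=-(e,e)H_\gamma$, with $H_\gamma$ dual to
$\gamma$. Hence $[e,[e,\theta e]]=|\gamma|^2(e,e)e$. We differentiate this
identity in a direction $u\in\mf s_\gamma$. As $2\gamma$ is not a root,
$[e,u]=0$, and so
\[
 [e,[u,\theta e]]=[u,[e,\theta e]]=|\gamma|^2(e,e)u\,.
\]
What remains is
\begin{equation}
 (\ad e)^2\theta u=|\gamma|^2\big(2(e,u)e-(e,e)u\big)\,.
\end{equation}
The coroot $\gamma^\vee$ has eigenvalues $0,\pm1,\pm2$ on $\mf s$, and $\pm2$
occurs only on $\mf s_{\pm\gamma}$. Therefore $(\ad e)^2$ annihilates all the
weight spaces except $\mf s_{-\gamma}$. Write the components of $X$ and $Y$ in
that space as $\theta a$ and $\theta b$, with $a,b\in\mf s_\gamma\otimes\CC$.
Then
\begin{equation}
 Q(e)=-\Im\kappa\big((\ad e)^2Y,\bar X\big)
     =|\gamma|^2\Im\big[2(e,b)(e,\bar a)-(e,e)(b,\bar a)\big]\,.
 \label{Qe}
\end{equation}

Suppose that $m\geq2$. Choose orthonormal $e_1,e_2\in\mf s_\gamma$ whose span
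contains $\Re a$ and $\Im a$. Then $(b,\bar a)=\sum_i(b,e_i)(e_i,\bar a)$, and
(\ref{Qe}) gives
\begin{equation}
 Q(e_1)+Q(e_2)=0\,.
 \label{m2}
\end{equation}
This contradicts the hypothesis. Hence $m=1$, and (\ref{Qe}) becomes
\begin{equation}
 Q(e)=|\gamma|^2\Im\big[\kappa(e,Y)\,\kappa(e,\bar X)\big]\,.
 \label{m1}
\end{equation}
As $X$ and $Y$ were arbitrary, this formula holds for every conjugate of $e$.
Fix $e\neq0$, and let $K$ be the maximal compact subgroup of the adjoint group.
By (\ref{m1}), the function $\varphi(k)=\kappa(\Ad(k)e,X)$ has no zero on $K$.

Assume that $\mf s$ is not Hermitian. The restricted root system is then not of
type $C_r$ or $BC_r$. In all the other irreducible root systems there is a root
$\beta$ with $\gamma(\beta^\vee)=1$. The image $k_0\in K$ of $-1$ under the
homomorphism from SL$(2,\RR)$ attached to $\beta$ acts on $\mf s_\gamma$ as
$(-1)^{\gamma(\beta^\vee)}=-1$. Thus $\varphi(kk_0)=-\varphi(k)$.

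Since $\mf k$ is semisimple, the universal cover $\tilde K$ is compact. On it we
can write $\varphi=\exp\psi$ with $\psi$ continuous. For a lift of $k_0$, the
difference $\psi(kk_0)-\psi(k)$ is continuous and takes values in the odd
multiples of $\rmi\pi$, so it is a non-zero constant. But its Haar integral over
$\tilde K$ vanishes. This is a contradiction.
\end{proof}

\section{The map: gauge algebras and vacua}\label{ss:map}

The Hermitian algebras are listed in table~\ref{tbl:herm}. In the statements
below, all theories are four-dimensional, have $N=2$ supersymmetry, and have
positive kinetic terms.

\begin{table}[htbp]
\caption{\it The Hermitian simple algebras. The second column is the unbroken
gauge algebra in the vacuum of section~\ref{ss:prep}. The third is the number of
vector multiplets of the unified supergravity.}\label{tbl:herm}
\begin{center}
\renewcommand{\arraystretch}{1.2}
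\begin{tabular}{|l|l|c|}\hline
 $\mf s$ & $\mf k$ & $\dim\mf s-1$\\ \hline
 $\mf{su}(p,q)$ & $\mf{su}(p)\oplus\mf{su}(q)\oplus\mf u(1)$ & $(p+q)^2-2$\\
 $\mf{sp}(2n,\RR)$ & $\mf u(n)$ & $n(2n+1)-1$\\
 $\mf{so}^*(2n)$, $n\geq3$ & $\mf u(n)$ & $n(2n-1)-1$\\
 $\mf{so}(n,2)$, $n\geq3$ & $\mf{so}(n)\oplus\mf u(1)$ & $\frac12n(n+3)$\\
 $\mf e_{6(-14)}$ & $\mf{so}(10)\oplus\mf u(1)$ & 77\\
 $\mf e_{7(-25)}$ & $\mf e_6\oplus\mf u(1)$ & 132\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{th:rigid}
Every simple ideal of the gauge algebra of a rigid theory is compact or
Hermitian. Conversely, every direct sum of compact and Hermitian simple algebras
is the gauge algebra of a rigid theory. That theory has a supersymmetric vacuum
in which the maximal compact subalgebra is unbroken.
\end{theorem}

The first part needs no assumption on vacua. In supergravity we allow arbitrary
gauge algebras, Chern--Simons terms and matter.

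\begin{theorem}\label{th:sugra}
{\rm(a)} If a supergravity has an $N=2$ vacuum, then every simple factor of a
Levi subalgebra of its gauge algebra is compact or Hermitian.

{\rm(b)} A simple algebra is the full gauge algebra of a supergravity with an
$N=2$ vacuum, i.e.\ of a unified theory, if and only if it is Hermitian.
\end{theorem}

For the non-semisimple algebras we need a notion from Lie theory \cite{Neeb}. A
real module $N$ of a Lie algebra $\mf l$ is of \emph{convex type} if it has an
invariant symplectic form $\Omega$ and there is a $Z\in\mf l$ with
\begin{equation}
 \Omega(Zv,v)>0\qquad\mbox{for all } v\neq0\,.
\end{equation}
Examples are $\RR^{2n}$ for $\mf{sp}(2n,\RR)$, $\CC^{p+q}$ for $\mf{su}(p,q)$,
and any unitary representation in which all the states have the same non-zero
charge under a central $\mf u(1)$.

Without Chern--Simons terms, the centre $\mf z(\mf g)$ does not act on the vector
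multiplets. It is therefore natural to classify $\mf g/\mf z(\mf g)$.

\begin{theorem}\label{th:all}
A real Lie algebra is isomorphic to $\mf g/\mf z(\mf g)$, for the gauge algebra
$\mf g$ of a supergravity without Chern--Simons terms and with an $N=2$ vacuum,
if and only if it is a semidirect sum
\begin{equation}
 N\rtimes(\mf t_0\oplus\mf s)
 \label{catalogue}
\end{equation}
with the following properties.
\begin{enumerate}
\item $\mf s$ is semisimple, and each of its simple factors is compact or
Hermitian.
\item $\mf t_0$ is abelian and acts faithfully on $N$, by semisimple operators
with imaginary eigenvalues.
\item The ideal $N$ is abelian, and is a direct sum of irreducible
$(\mf t_0\oplus\mf s)$-modules of convex type.
\end{enumerate}
Any of the three summands may be zero. Each algebra {\rm(\ref{catalogue})} is
realized by a theory with a gauge-invariant prepotential, no hypermultiplets and
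a Minkowski vacuum.
\end{theorem}

Semidirect sums of this form are known from another problem. They appear, modulo
centre, in the structure theory of Lie algebras that contain invariant convex
sets, due to Hilgert, Hofmann, Spindler and Neeb \cite{Neeb,NO}. The modules of
convex type are classified in \cite{Neeb}, which makes (\ref{catalogue}) an
explicit list. Section~\ref{ss:rad} is modelled on that theory, but does not rely
on its results.

\section{Step 1: Positivity and the vacuum}\label{ss:vac}

We first show that the unbroken symmetries act as compact generators.

\begin{lemma}\label{stab}
If a real generator $\xi$ preserves $L$ and $\xi x=0$, then $\xi$ acts on $V$,
and hence on $\mf g$, semisimply and with imaginary eigenvalues.
\end{lemma}

\begin{proof}
The flow of $\xi$ fixes $x$ and preserves $T$ and $\langle\,,\rangle$. In the
rigid case it is therefore unitary on $T$. In supergravity it fixes $x$ and is
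unitary on the orthogonal complement of $x$ in $T$. As $T$ is Lagrangian,
$T\cap\bar T$ is orthogonal to $T$. The form is non-degenerate on $T$, so
$V_\CC=T\oplus\bar T$, and the claim follows.
\end{proof}

In the rest of this section $x$ is an $N=2$ vacuum of a supergravity. We write
$X=X_1+\rmi X_2$ with $X_1,X_2\in\mf g$.

\begin{lemma}\label{vacuum}
One has $X_1x=X_2x=0$, and $\langle\xi x,x\rangle=0$ for all $\xi\in\mf g$.
Hence $H\geq0$, with $H(\xi)=0$ only if $\xi x=0$. In particular,
\begin{equation}
 H(\xi)>0\qquad\mbox{whenever $\ad\xi$ is nilpotent and non-zero.}
 \label{nil}
\end{equation}
\end{lemma}

\begin{proof}
Both $x$ and $\xi x$ lie in $T$, so $\omega(\xi x,x)=0$ for all
$\xi\in\mf g_\CC$. By conjugation, also $\omega(\xi\bar x,\bar x)=0$. We now use
(\ref{lin}) three times.

The choice $(u,x,x)$ gives $\omega(Xx,u)=0$ for all $u$, so $Xx=0$. The choice
$(x,\bar x,\bar x)$ gives $\omega(\bar Xx,\bar x)=0$. Together with (\ref{vac})
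and $\langle x,x\rangle\neq0$, this implies $\bar Xx=0$, and hence also
$X\bar x=0$. The choice $(u,x,\bar x)$ then gives $\omega(\pi(u)x,\bar x)=0$ for
all $u$.

Thus $\xi x$ lies in the orthogonal complement of $x$ in $T$, where the form is
positive definite. Equation (\ref{nil}) follows from Lemma~\ref{stab}.
\end{proof}

Let $\mf k_0=\{\xi\in\mf g:\xi x=0\}$ be the unbroken algebra. It equals the
centralizer of $X$ in $\mf g$. Indeed, $\xi x=0$ implies
$[\xi,X]=\pi(\xi x)=0$. Conversely, if $[\xi,X]=0$, then $\xi x$ lies in the
complexification of $\ker\pi$, on which $\langle\,,\rangle$ vanishes, and so
$\xi x=0$.

Choose a maximal abelian subalgebra $\mf t\subset\mf k_0$. It contains $X_1$ and
$X_2$, which are central in $\mf k_0$. The centralizer of $\mf t$ in $\mf g$
therefore lies in $\mf k_0$, and equals $\mf t$.

By Lemma~\ref{stab}, $\exp\ad\mf t$ is a completely reducible group of
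automorphisms of $\mf g$. Such a group preserves some Levi subalgebra $\mf s$
\cite{Mostow}. Let $\mf r$ be the radical, and $\mf t_r=\mf t\cap\mf r$. Taking
$\mf t$-invariants in $\mf g=\mf r\oplus\mf s$ gives
\begin{equation}
 \mf t=\mf t_r\oplus(\mf t\cap\mf s)\,,\qquad
 [\mf t_r,\mf s]\subset\mf r\cap\mf s=0\,.
\end{equation}
The subalgebra
\begin{equation}
 \mf l=\mf t_r\oplus\mf s
 \label{defl}
\end{equation}
thus contains $X_1$ and $X_2$. It acts completely reducibly on $V$, because
$\mf s$ is semisimple and the centre $\mf t_r$ acts semisimply.

\section{Step 2: The simple factors}\label{ss:simple}

Let $\mf s_j$ be a non-compact simple ideal of the gauge algebra of a rigid
theory, or a non-compact simple factor of the algebra $\mf s$ in (\ref{defl}). In
both cases (\ref{Hformula}) applies to $\xi\in\mf s_j$. In both cases also
$[\xi,X]=[\xi,X_j]$, where $X_j$ is the component of $X$ in $\mf s_j$. Write the
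restriction of $Y$ to $\mf s_j$ as $\kappa(Y_j,\cdot)$. Then
\begin{equation}
 H(\xi)=\Im\kappa\big([\xi,Y_j],[\xi,\bar X_j]\big)\,,\qquad \xi\in\mf s_j\,.
 \label{HQ}
\end{equation}
A non-zero nilpotent $e\in\mf s_j$ has $H(e)>0$. In the rigid case this holds
because $ex\neq0$ by Lemma~\ref{stab}, and in supergravity it is (\ref{nil}).
By Lemma~\ref{key}, $\mf s_j$ is Hermitian. As all Levi subalgebras are
isomorphic, this proves the first part of Theorem~\ref{th:rigid} and
Theorem~\ref{th:sugra}(a).

For the `only if' in Theorem~\ref{th:sugra}(b) we still have to exclude a compact
simple $\mf g$. In that case $V$ consists of two copies of the adjoint. For an
orthonormal basis $t_a$ of $\mf g$, the operator $-\sum_at_a^2$ acts on $V$ as a
number $c>0$. Therefore $\sum_aH(t_a)=c\,\langle x,x\rangle<0$, which contradicts
Lemma~\ref{vacuum}.

For many algebras the assumption of a vacuum can be dropped.

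\begin{proposition}\label{novac}
None of the following is an ideal of the gauge algebra of a supergravity with
positive kinetic terms, whether or not it has a vacuum:
\begin{enumerate}
\item a complex simple algebra, $\mf{su}^*(2n)$ with $n\geq2$,
$\mf{so}(2k+1,1)$ with $k\geq1$, or $\mf e_{6(-26)}$;
\item $\mf{sl}(n,\RR)$ with $n\geq5$, $\mf{so}(p,q)$ with $p,q\geq5$,
$\mf e_{6(6)}$, $\mf e_{7(7)}$ or $\mf e_{8(8)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a simple ideal, (\ref{HQ}) holds at every point. The moment map
$P(\xi)=\rmi\langle\xi x,x\rangle$ is a real linear function on the ideal. If $e$
is nilpotent and non-zero with $P(e)=0$, then $ex$ is non-zero and orthogonal to
$x$, so $H(e)>0$.

In the first list $m$ is even. The spaces $\mf s_{\pm\gamma}$ generate a
subalgebra $\mf{so}(m+1,1)$, on which $P$ is the Killing product with some
element $P'$. As a conformal vector field on the even-dimensional sphere $S^m$,
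$P'$ has a zero. It thus lies in the stabilizer of a point, and is orthogonal to
the nilradical of that stabilizer. Hence $P$ vanishes on a conjugate of
$\mf s_\gamma$, and (\ref{m2}) for this conjugate gives a contradiction.

In the second list $m=1$, and long root vectors generate a subalgebra
$\mf{sl}(5,\RR)$. The off-diagonal entries of its first row span a
four-dimensional real space, whose non-zero elements are conjugate to a long root
vector. The three real equations $P(e)=0$ and $\kappa(e,X_j)=0$ have a non-zero
solution in this space. For it, (\ref{m1}) gives $H(e)=0$, again a contradiction.
\end{proof}

\section{Step 3: Prepotentials}\label{ss:prep}

\subsection{An invariant of Hermitian algebras}

Let $\mf s$ be Hermitian and simple, and let $B=\kappa/\kappa(z,z)$. This form is
positive on $\mf k$ and negative on $\mf p$. We denote its restrictions by
$B_{\mf k}$ and $B_{\mf p}$, so that $B=B_{\mf k}+B_{\mf p}$. The operator
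$\ad z$ has eigenvalues $0$ and $\pm\rmi$, the latter on subspaces $\mf p_\pm$ of
complex dimension $d=\frac12\dim\mf p$.

Let $U\subset\mf s_\CC$ be the open set of those $X$ for which all the
eigenvalues of $\ad X$ are at distance less than $\frac14$ from $\{0,\pm\rmi\}$,
with exactly $d$ of them near $\rmi$. On $U$ we define
\begin{equation}
 \zeta(X)=\frac{1}{\rmi d}\,\big(\mbox{sum of the eigenvalues of $\ad X$ near }\rmi\big)
 =-\frac{1}{2\pi d}\oint_{|\lambda-\rmi|=1/2}
 \lambda\,{\rm tr}\,(\lambda-\ad X)^{-1}\,\rmd\lambda\,.
\end{equation}
This function is holomorphic and gauge invariant. It satisfies
$\zeta(tX)=t\zeta(X)$ for $t$ near 1.

\begin{lemma}\label{zeta}
At $X=z$ one has $\zeta=1$, $\rmd\zeta=B(z,\cdot)$ and $\zeta''=B_{\mf p}$.
\end{lemma}

\begin{proof}
For $X\in\mf k_\CC$ near $z$, the eigenvalues near $\rmi$ are those on
$\mf p_+$. The trace on $\mf p_+$ vanishes on $[\mf k,\mf k]$, which is the
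orthogonal complement of $z$ in $\mf k$. Hence $\zeta(X)=B(z,X)$ there, and
$\zeta''$ vanishes on $\mf k\times\mf k$.

The involution $\theta$ fixes $z$ and preserves $\zeta$. Therefore $\rmd\zeta$
vanishes on $\mf p$, and $\zeta''$ vanishes on $\mf k\times\mf p$.

Finally, differentiate the invariance condition $\rmd\zeta_X([\xi,X])=0$ at $z$
in a direction $v$. This gives
\[
 \zeta''([\xi,z],v)=-B(z,[\xi,v])=B([\xi,z],v)\,.
\]
As $[\mf p,z]=\mf p$, the lemma follows.
\end{proof}

\subsection{Rigid theories}

Consider the prepotential
\begin{equation}
 f(X)=\tfrac{\rmi}{2}\,B(X,X)-2\rmi\,\zeta(X)\,.
 \label{Frigid}
\end{equation}
By Lemma~\ref{zeta}, at $X=z$ we have
\begin{equation}
 \Im f''=B-2B_{\mf p}=B_{\mf k}-B_{\mf p}>0\,.
\end{equation}
The second term of (\ref{Frigid}) thus reverses the sign of the kinetic terms in
the non-compact directions, and in no others. Positivity holds on an open
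gauge-invariant set around the orbit of $z$. As $z$ is real, it is a
supersymmetric vacuum, and the unbroken algebra is $\mf k$.

For a semisimple algebra we add one term (\ref{Frigid}) for each Hermitian
factor, and the usual quadratic term for each compact factor. This completes the
proof of Theorem~\ref{th:rigid}.

The smallest example is $\mf{so}(2,1)$, where
\begin{equation}
 f=\tfrac{\rmi}{2}\,\zeta^2-2\rmi\,\zeta\,,\qquad
 \zeta=\sqrt{(X^3)^2-(X^1)^2-(X^2)^2}\,.
\end{equation}
At $X=(0,0,t)$ one finds $\Im f_{33}=1$ and
$\Im f_{11}=\Im f_{22}=2\Re(1/t)-1$. These are positive in the disc $|t-1|<1$.

\subsection{Unified supergravities}

For supergravity we take
\begin{equation}
 F(X)=\tfrac{\rmi}{2}\,B(X,X)-\rmi\,\zeta(X)^2\,.
 \label{Funified}
\end{equation}
It is homogeneous of degree two, and so extends along the rays through the
hypersurface $\zeta=1$. At $X=z$,
\begin{equation}
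 \Im F''=B_{\mf k}-2B(z,\cdot)^2-B_{\mf p}\,.
\end{equation}
This form equals $-1$ on $z$ and is positive definite on the orthogonal
complement $[\mf k,\mf k]\oplus\mf p$. That is the positivity condition of
section~\ref{ss:ingr}.

Hence (\ref{Funified}) defines a supergravity whose vectors are exactly the
adjoint of $\mf s$. It has an $N=2$ Minkowski vacuum at $X=z$, with $\mf k$
unbroken. This completes the proof of Theorem~\ref{th:sugra}. For $\mf{so}(2,1)$
one has $\zeta^2=B(X,X)$, and (\ref{Funified}) reduces to the quadratic
prepotential of the known SO(2,1) model \cite{dWLPV}.

\subsection{From rigid to local supersymmetry}\label{ss:lift}

More generally, let $f$ be an invariant rigid prepotential for an algebra
$\mf g'$, with $\Im f''>0$ at a real point $Z$. Add a neutral multiplet $X^0$ and
put
\begin{equation}
 F(X^0,X)=(X^0)^2\Big[f(X/X^0)-\tfrac{\rmi}{2}M\Big]\,,\qquad M>2\Im f(Z)\,.
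 \label{lift}
\end{equation}
At the real point $(1,Z)$, the form $\Im F''$ is positive definite on the
hyperplane $\delta X^0=0$. By homogeneity,
$\langle x,x\rangle=2\Im F=2\Im f(Z)-M<0$. Therefore (\ref{lift}) is a
supergravity with positive kinetic terms, gauge algebra $\mf g'\oplus\RR$ and an
$N=2$ Minkowski vacuum.

\section{Step 4: The radical}\label{ss:rad}

\subsection{The conditions are necessary}

Assume that there are no Chern--Simons terms and that $x$ is an $N=2$ vacuum. We
keep the notation of section~\ref{ss:vac}. Now (\ref{Hformula}) holds on all of
$\mf g$.

First, \emph{every abelian ideal is central}. If $v$ lies in such an ideal, then
$(\ad v)^2=0$, so $H(v)=0$ by (\ref{Hformula}). By (\ref{nil}), $\ad v=0$.

Let $\mf n$ be the nilradical, with lower central series $\mf n^1=\mf n$ and
$\mf n^{k+1}=[\mf n,\mf n^k]$. Suppose that $\mf n^2$ is not central in $\mf g$,
and take the largest $k\geq2$ for which $\mf n^k$ is not central. Then
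\[
 [\mf n^k,\mf n^k]\subset[\mf n^2,\mf n^k]\subset[\mf n,[\mf n,\mf n^k]]=0\,.
\]
So $\mf n^k$ is an abelian ideal that is not central, which is impossible. We
conclude that
\begin{equation}
 [\mf n,\mf n]\subset\mf z(\mf g)\,.
 \label{twostep}
\end{equation}

The algebra $\mf l$ of (\ref{defl}) acts completely reducibly on $\mf r$, and its
invariants are $\mf t_r$. Hence
\[
 \mf r=\mf t_r\oplus N\,,\qquad N=[\mf l,\mf r]\subset\mf n\,.
\]
The centre $\mf z(\mf g)$ lies in $\mf t_r$. An element of $\mf t_r$ that acts
trivially on $N$ commutes with all of $\mf g$. By (\ref{twostep}), the quotient
$\mf g/\mf z(\mf g)$ therefore has the form (\ref{catalogue}), with $N$ abelian
and $\mf t_0=\mf t_r/\mf z(\mf g)$ acting faithfully. Properties 1 and 2 follow
from Theorem~\ref{th:sugra}(a) and Lemma~\ref{stab}.

It remains to show that each irreducible submodule $N_i\subset N$ is of convex
type. On $N_i$ we define two real antisymmetric forms by
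\[
 Y([v,w])=\Omega_1(v,w)+\rmi\,\Omega_2(v,w)\,.
\]
They are $\mf l$-invariant, because $[v,w]$ is central. Equations
(\ref{Hformula}) and (\ref{nil}) give
\begin{equation}
 H(v)=\Omega_2(v,X_1v)-\Omega_1(v,X_2v)>0\qquad\mbox{for }0\neq v\in N_i\,.
 \label{HN}
\end{equation}

Suppose that $\Omega_1$ and $\Omega_2$ are linearly independent. By
irreducibility $\Omega_1$ is non-degenerate, so $\Omega_2(v,w)=\Omega_1(Jv,w)$
for a non-scalar operator $J$ that commutes with $\mf l$. The antisymmetry of
both forms gives $\Omega_1(Jv,w)=\Omega_1(v,Jw)$. By Schur's lemma
$\RR[J]\cong\CC$, so this algebra contains an element $\mathcal I$ with
$\mathcal I^2=-1$. It commutes with $\mf l$, and it can be moved from one
argument to the other in both forms. Then $H(\mathcal Iv)=-H(v)$, which
contradicts (\ref{HN}).

Thus $\Omega_a=\lambda_a\Omega$ for a single invariant form $\Omega$, and
(\ref{HN}) reads $\Omega(Zv,v)>0$ with $Z=\lambda_1X_2-\lambda_2X_1$. This is
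property 3.

\subsection{The conditions are sufficient}

Now start from an algebra (\ref{catalogue}), and put $\mf l=\mf t_0\oplus\mf s$.
Each irreducible summand $N_i$ has a form $\Omega^{(i)}$ and an element $Z_i$
with $\Omega^{(i)}(Z_iv,v)>0$. We first replace the $Z_i$ by one common element.
Let $\mf s_1,\ldots,\mf s_r$ be the Hermitian factors of $\mf s$, and $z_j$ the
central elements of their maximal compact subalgebras. Positivity is preserved
under averaging over the maximal compact subgroup. We may therefore assume that
$Z_i\in\mf t_0\oplus\RR z_1\oplus\cdots\oplus\RR z_r$.

\begin{lemma}\label{definite}
If $\mf s_j$ acts non-trivially on $N_i$, then the quadratic form
$\Omega^{(i)}(z_jv,v)$ is definite.
\end{lemma}

\begin{proof}
We write $\Omega$ for $\Omega^{(i)}$. The coefficient of $z_j$ in $Z_i$ is
non-zero, since otherwise the non-compact algebra $\mf s_j$ would preserve the
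positive definite form $\Omega(Z_i\cdot,\cdot)$. The adjoint orbit of $z_j$ is
unbounded. Conjugating $Z_i$ along a divergent sequence in this orbit and
rescaling, we obtain in the limit a non-zero element of
\[
 W=\{y\in\mf s_j:\ \Omega(yv,v)\geq0\mbox{ for all }v\in N_i\}\,.
\]
This set is invariant under the adjoint group, so it spans the simple algebra
$\mf s_j$.

Let $v\neq0$. The vectors annihilated by $\mf s_j$ form a proper submodule, which
is zero. Hence $yv\neq0$ for some $y\in W$. As $\Omega(y\cdot,\cdot)$ is
symmetric and semidefinite, it follows that $\Omega(yv,v)>0$. The average of $y$
over the maximal compact subgroup of the $j$th factor is a multiple $bz_j$. The
averaged function is continuous, non-negative and not identically zero, so
$b\,\Omega(z_jv,v)>0$. Thus the form has no non-trivial zero.
\end{proof}

If no Hermitian factor acts on $N_i$, we may take $Z_i\in\mf t_0$. By Schur's
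lemma and property 2, each $y\in\mf t_0$ then acts on $N_i$ as $\chi_i(y)Z_i$,
for a non-zero linear function $\chi_i$. Choose $z_0\in\mf t_0$ outside the
kernels of all these functions, and put
\begin{equation}
 Z=z_0+\sum_j\mu_jz_j\,,\qquad \mu_1\gg\mu_2\gg\cdots\gg\mu_r\gg1\,.
\end{equation}
On each $N_i$ the form $\Omega^{(i)}(Zv,v)$ is definite. Indeed, either the first
Hermitian factor that acts on $N_i$ dominates, or only $z_0$ contributes. After
adjusting the signs of the $\Omega^{(i)}$, their direct sum $\Omega$ satisfies
$\Omega(Zv,v)>0$ on all of $N$.

We extend (\ref{catalogue}) by a central generator $c$:
\begin{equation}
 \mf g'=\RR c\oplus N\oplus\mf l\,,\qquad [v,w]=\Omega(v,w)\,c\quad(v,w\in N)\,.
\end{equation}
Write $X=uc+v+y$, with $v\in N_\CC$ and $y\in\mf l_\CC$. Near $Z$ the operator
$y$ is invertible on $N_\CC$, and $\Omega(y^{-1}\cdot,\cdot)$ is symmetric. The
function
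\begin{equation}
 \chi(X)=u+\tfrac12\,\Omega(y^{-1}v,v)
\end{equation}
is manifestly $\mf l$-invariant. Under $w\in N$ one has $\delta u=\Omega(w,v)$,
$\delta v=-yw$ and $\delta y=0$, so that
$\delta\chi=\Omega(w,v)-\Omega(w,v)=0$.

Let $f_j$ be the function (\ref{Frigid}) for $\mf s_j$, and $y_j$ the component
of $y$ in that factor. Let $q$ be a positive definite invariant quadratic form on
the sum of $\mf t_0$ and the compact factors. Then
\begin{equation}
 f(X)=\sum_jf_j(y_j/\mu_j)+\tfrac{\rmi}{2}\,q(y)+\tfrac{\rmi}{2}\,\chi^2-\rmi\,\chi
\end{equation}
is invariant under $\mf g'$. At the real point $X=Z$ its Hessian is block
diagonal in $u$, $v$ and $y$. The imaginary part is 1 on $u$, and is positive on
$y$ by section~\ref{ss:prep}. On $v=Zv'$ it is
\begin{equation}
 -\Omega(Z^{-1}v,v)=\Omega(Zv',v')>0\,.
\end{equation}

Section~\ref{ss:lift} now gives a supergravity with an invariant prepotential, a
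Minkowski vacuum and gauge algebra $\mf g=\mf g'\oplus\RR$. An element that
commutes with $Z$ has no component in $N$, and $\mf t_0$ acts faithfully on $N$.
The centre of $\mf g$ is therefore $\RR c\oplus\RR$, and $\mf g/\mf z(\mf g)$ is
the algebra (\ref{catalogue}). This proves Theorem~\ref{th:all}. \qed

\section{Final remarks}\label{ss:final}

The non-compact simple groups allowed by $N=2$ supersymmetry in four dimensions
are those of table~\ref{tbl:herm}. This holds without further assumptions in
rigid supersymmetry, and in supergravity whenever there is an $N=2$ vacuum. The
known examples were few because they came from special prepotentials.

Our theories are classical two-derivative models, defined on the domain where the
kinetic terms are positive. By Lemma~\ref{stab}, the non-compact generators are
spontaneously broken throughout that domain. We make no claim about geodesic
completeness, quantum consistency or a string theory origin.

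Two questions remain open. The first is whether a non-Hermitian simple algebra
can be gauged in a supergravity that has no $N=2$ vacuum.
Proposition~\ref{novac} excludes many of them, but not, for example,
$\mf{sl}(3,\RR)$ or $\mf{sp}(n,1)$. The second is the structure of the radical in
the presence of Chern--Simons terms. Theorem~\ref{th:sugra} still fixes the
possible Levi factors there, but (\ref{Hformula}) acquires an extra term on the
radical, and the argument of section~\ref{ss:rad} no longer applies.

\end{document}
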